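\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\wh}{\widehat}
\newcommand{\probs}{\mathcal{P}}
\newcommand{\mix}{\mathcal{M}}
\newcommand{\mixset}{\mathfrak{L}}
\newcommand{\projset}{\mathfrak{Q}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Identifiability of Clusterable Nonparametric Mixtures:\\ A Short Proof with a Sharp Separation Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aragam, Dan, Xing and Ravikumar showed that a nonparametric mixture model is identifiable when the components of an overfitted parametric approximation can be clustered back into the true components. They also showed that single linkage does this consistently once the true components are separated by more than four times a limiting diameter. We give a self-contained proof of these results in about a page. Identifiability follows from uniqueness of limits. Clusterability and consistency both follow from one triangle inequality, taken through the means of the clusters instead of through the true components. The argument lowers the constant four to three, and we show that three is the best constant valid for all metrics.
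\end{abstract}

\section{Introduction}
\label{sec:intro}

Model-based clustering treats each cluster as a subpopulation with its own distribution. The data are sampled from a probability measure on a metric space $X$ of the form
\begin{align}
\label{eq:model}
\Gamma=\sum_{k=1}^{K}\lambda_k\gamma_k,
\qquad \lambda_k>0,\qquad \sum_{k=1}^{K}\lambda_k=1,
\end{align}
and each point is assigned to the component most likely to have produced it. For this to make sense, $\Gamma$ should determine the weights $\lambda_k$ and the components $\gamma_k$. That is classical for many parametric families \cite{teicher,yakowitz}, and it is known for nonparametric components under structural assumptions such as independence \cite{hall,allman} or symmetry \cite{hunter}.

Aragam, Dan, Xing and Ravikumar \cite{adxr} found a way to do without such structure. They approximate $\Gamma$ by a parametric mixture with $L\gg K$ components and merge these into $K$ groups. A model is \emph{clusterable} if one merging rule recovers each of its members as $L\to\infty$. Their main theorem states that clusterable models are identifiable. Two companion results make it usable: well-separated models are clusterable, and the same merging rule gives a consistent estimator. The proofs of these three results pass through ten auxiliary statements,\footnote{Propositions 3.2, 4.2 and A.4, and Lemmas A.1--A.3, A.5 and C.3--C.5. We number results as in the arXiv version of \cite{adxr}.} which include eight metric inequalities and rely on the description of Wasserstein convergence by weak convergence and moments. \emph{How much of this is needed?} In this paper we show that one short proposition is enough.

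Several later papers use related separation conditions. Aragam and Yang \cite{ay} identify mixtures of Gaussian convolutions by comparing the gaps between the supports of the convolved measures with their diameters; see also \cite{tai}. Closest to our argument is the work of Vankadara, Bordt, von Luxburg and Ghoshdastidar \cite{vankadara}. They cluster the kernels of a density estimate under a maximum mean discrepancy, measure the radius of each cluster about its mean, and show that a separation of four radii is the sharp threshold for linkage methods. Their subject is recovery by given algorithms, and they leave identifiability aside. These papers treat particular models or metrics, and we know of no proof other than the original in the generality of \cite{adxr}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:reg} relates separation to clusterability. Section~\ref{sec:main} states the identifiability and consistency theorems, and Section~\ref{sec:bayes} records their consequence for clustering. The proofs are in Appendix~\ref{app:proofs} and the examples are verified in Appendix~\ref{app:ex}.

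\paragraph{Contributions}
\begin{enumerate}[label=\arabic*.,itemsep=.4em]
\item \emph{Identifiability} (Theorem~\ref{thm:ident}). We prove the main theorem \cite[Theorem~4.1]{adxr}, for every metric, directly from the definitions. The original proof builds an inverse of the mixture map as a Wasserstein limit. We keep its underlying observation, that the merging rule sees only $\Gamma$, but we need no inverse, no topology on mixing measures and no lemma.
\item \emph{Separation and consistency} (Corollary~\ref{cor:clust} and Theorem~\ref{thm:learn}). Most of the saving is here. A single inequality gives both \cite[Corollary~3.3]{adxr} and \cite[Theorem~4.3]{adxr}, with $3$ in place of $4+\xi$. The consistency theorem requires mixing to be continuous in the chosen metric. This is used tacitly in \cite{adxr}, and Example~\ref{ex:cont} shows that it cannot be omitted.
\item \emph{Sharpness} (Examples~\ref{ex:grid} and~\ref{ex:plane}). With any constant below $3$ identifiability itself can fail, so that no other algorithm can do better.
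\end{enumerate}

\paragraph{Overview}
Take a grouping of the overfitted components that approximates \eqref{eq:model}, and let $D$ be the largest diameter of the convex hull of a group.
\begin{enumerate}[label=(\arabic*),itemsep=0mm]
\item The group means converge to the $\gamma_k$, so they are eventually more than $3D$ apart.
\item Each mean lies in the convex hull of its group. Hence components in different groups are more than $D$ apart, while components in the same group are at most $D$ apart.
\item Single linkage finds any such grouping, and the strict inequalities survive small estimation errors.
\end{enumerate}
The true components appear only in the first step, and the estimated ones only in the last. The original proof instead bounds the distances among true, overfitted and estimated components case by case.

\section{Preliminaries}
\label{sec:prelim}

The framework in this section and the definitions in the next are those of \cite{adxr}. Remark~\ref{rem:compare} lists the requirements that we drop.

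\subsection{Nonparametric mixture models}

Fix $r\ge1$. Let $\probs(X)$ be the set of regular Borel probability measures on $X$ with finite $r$th moment, and let $\rho$ be any metric on $\probs(X)$. A \emph{mixing measure} is a finitely supported probability measure $\Omega=\sum_i\omega_i\delta_{q_i}$ on $\probs(X)$, written with distinct atoms $q_i$ and positive weights $\omega_i$. Its mixture distribution is $m(\Omega)=\sum_i\omega_iq_i$. The Wasserstein metric on mixing measures is defined by
\[
W_r^r(\Omega,\Omega')=\min_{\sigma}\sum_{i,j}\sigma_{ij}\,\rho(q_i,q_j')^r,
\]
where $\sigma$ ranges over the couplings of the two weight vectors.

The number $K$ is fixed and known. Throughout, $\Lambda=\sum_{k=1}^K\lambda_k\delta_{\gamma_k}$, and $\mixset$ is a family of such mixing measures. The model $\mix(\mixset)=\{m(\Lambda):\Lambda\in\mixset\}$ is \emph{identifiable} if $m$ is injective on $\mixset$.

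\subsection{Projections and groupings}

For each $L$, let $\projset_L$ be a family of mixing measures with at most $L$ atoms, for example Gaussian ones. A \emph{projection sequence} of $\Gamma$ is a choice, for all large $L$, of a minimizer $\Omega_L$ of $\rho(m(\Omega),\Gamma)$ over $\Omega\in\projset_L$. Minimizers need not be unique.

A \emph{grouping} $\alpha=\{S_1,\dots,S_K\}$ of $\Omega$ is a partition of its atoms into $K$ nonempty blocks. The weight, mean and diameter of a block $S$ are
\[
\varpi(S)=\sum_{q_i\in S}\omega_i,\qquad
Q(S)=\sum_{q_i\in S}\frac{\omega_i}{\varpi(S)}\,q_i,\qquad
\Delta(S)=\sup_{q,q'\in\conv S}\rho(q,q').
\]
Merging each block gives the mixing measure $\Omega(\alpha)=\sum_k\varpi(S_k)\delta_{Q(S_k)}$.

\section{Regularity and clusterability}
\label{sec:reg}

\subsection{Regular mixtures and clusterable families}

Regularity asks that good groupings exist. Clusterability asks that they can be chosen without knowing $\Lambda$.

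\begin{defn}[Regularity]
\label{defn:reg}
Let $(\Omega_L)$ be a projection sequence of $m(\Lambda)$. Groupings $\alpha_L$ of $\Omega_L$, given for all large $L$, are \emph{$\Lambda$-regular} if their blocks can be numbered $S_{L,1},\dots,S_{L,K}$ so that, as $L\to\infty$,
\begin{align}
\label{eq:reg}
\varpi(S_{L,k})\to\lambda_k
\quad\text{and}\quad
\rho\big(Q(S_{L,k}),\gamma_k\big)\to0
\qquad\text{for every }k.
\end{align}
We call $\Lambda$ \emph{regular} if $m(\Lambda)$ has a projection sequence and each such sequence has $\Lambda$-regular groupings.
\end{defn}

\begin{defn}[Clusterable family]
\label{defn:clust}
A family $\mixset$ is \emph{clusterable} if its members are regular and there are maps $\chi_L$, from mixing measures to groupings, with the following property. For every $\Lambda\in\mixset$ and every projection sequence $(\Omega_L)$ of $m(\Lambda)$, the groupings $\chi_L(\Omega_L)$ are $\Lambda$-regular.
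\end{defn}

\subsection{Separation and clusterability}

The \emph{separation} and the \emph{limiting diameter} of a regular $\Lambda$ are
\[
s(\Lambda)=\min_{j\ne k}\rho(\gamma_j,\gamma_k),
\qquad
\eta(\Lambda)=\sup_{(\Omega_L)}\ \inf_{(\alpha_L)}\ \limsup_{L\to\infty}\ \max_{S\in\alpha_L}\Delta(S).
\]
Here $(\Omega_L)$ ranges over the projection sequences of $m(\Lambda)$, and $(\alpha_L)$ over their $\Lambda$-regular groupings. If $K=1$ we put $s(\Lambda)=\infty$.

Call a grouping \emph{strict} if every distance between two atoms in a common block is smaller than every distance between two atoms in different blocks. \emph{Single linkage} starts from the singletons and merges a closest pair of clusters until $K$ clusters remain. The distance between two clusters is the least distance between their atoms, and ties are broken by any fixed rule.

\begin{prop}
\label{prop:strict}
\leavevmode
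\begin{enumerate}[label=\textup{(\alph*)},itemsep=0mm]
\item If $\Lambda$ is regular and $s(\Lambda)>3\eta(\Lambda)$, then every projection sequence of $m(\Lambda)$ has $\Lambda$-regular groupings that are strict for all large $L$.
\item If a mixing measure has a strict grouping, then single linkage returns it.
\end{enumerate}
\end{prop}

Strict groupings go back to Dunn \cite{dunn}. Part (b) is well known \cite{bbv,ackerman} and is also used in \cite{adxr}; we include its proof. Taking $\chi_L$ to be single linkage in Definition~\ref{defn:clust}, we obtain the following.

\begin{cor}
\label{cor:clust}
If every $\Lambda\in\mixset$ is regular and satisfies $s(\Lambda)>3\eta(\Lambda)$, then $\mixset$ is clusterable.
\end{cor}

\begin{remark}
\label{rem:compare}
The definitions in \cite{adxr} also require that the $\projset_L$ be nested and identifiable, that $m(\Omega_L)\to m(\Lambda)$, and that one labelled assignment sequence serve all projections. A family that is regular or clusterable there is therefore regular or clusterable here. Their limiting diameter has a supremum where ours has an infimum, and an extra nonnegative term, so it is at least ours.\footnote{This holds whether their supremum over regular sequences is taken inside the $\limsup$, as printed, or outside it, as their formula for unique projections indicates. In our examples the projection is unique, and that formula gives the same value as ours.} Thus their separation hypothesis, with constant $4+\xi$, implies ours. Under their hypotheses the proof of Proposition~\ref{prop:strict} applies to each of their regular assignment sequences, and shows that single linkage eventually reproduces it. Here, as in \cite{adxr}, single linkage determines the blocks only up to their labels.
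\end{remark}

\section{Identifiability and estimation}
\label{sec:main}

\subsection{Identifiability of nonparametric mixtures}

By Remark~\ref{rem:compare}, the next statement contains \cite[Theorem~4.1]{adxr}.

\begin{thm}
\label{thm:ident}
For any metric $\rho$ and any families $\projset_L$, the mixture model $\mix(\mixset)$ of a clusterable family $\mixset$ is identifiable.
\end{thm}

Together with Corollary~\ref{cor:clust}, it gives an explicit criterion.

\begin{cor}
\label{cor:ident}
A probability measure $\Gamma$ has at most one representation $\Gamma=m(\Lambda)$ in which $\Lambda$ is regular, has $K$ atoms and satisfies $s(\Lambda)>3\eta(\Lambda)$.
\end{cor}

The next two examples show that this inequality cannot be relaxed. In all our examples $X$ is finite, and $\projset_L$ consists of the mixing measures supported on at most $L$ point masses.

\begin{ex}[Failure at equality]
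\label{ex:grid}
The uniform law on a $2\times2$ grid is a mixture of its two rows and also of its two columns. There is a metric $\rho$ for which both representations are regular with $s=3$ and $\eta=1$.
\end{ex}

\begin{ex}[Failure for a Wasserstein metric]
\label{ex:plane}
Let $X$ be the set of incident point--line pairs of the projective plane over $\mathbb{F}_p$. The uniform law on $X$ can be decomposed by points or by lines, with $K=p^2+p+1$ in both cases. When $\rho$ is the $1$-Wasserstein metric of a natural graph distance on $X$, both representations are regular with $s\ge3(p-1)/(p+1)$ and $\eta=1$.
\end{ex}

It is remarked in \cite[Section~3.5]{adxr} that the constant $4$ can be lowered to any number above $2$. These examples show that for general metrics the threshold is $3$.

\subsection{Estimation of clusterable mixtures}

Fix a projection sequence $(\Omega_L)$ of $m(\Lambda)$. Let $\wh\Omega_{L,n}$ be estimators such that $W_r(\wh\Omega_{L,n},\Omega_L)\to0$ as $n\to\infty$, for each $L$. We argue along a fixed sample path, so almost sure consistency gives almost sure conclusions. We use two conditions.
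\begin{enumerate}[label=(C\arabic*),itemsep=0mm]
\item\label{c:atoms} $\wh\Omega_{L,n}$ has no more atoms than $\Omega_L$.
\item\label{c:cont} For each $N$, the mixture $\sum_{i=1}^N\omega_iq_i$ is a $\rho$-continuous function of the weights and the components jointly.
\end{enumerate}
Condition~\ref{c:atoms} is part of the setting of \cite[Section~4.2]{adxr}, where the two measures have the same number of components. Condition~\ref{c:cont} is used without comment in the proof of \cite[Lemma~A.5]{adxr}. It holds for the variational, Hellinger and Wasserstein metrics, and for every metric that induces weak convergence.

\begin{thm}
\label{thm:learn}
Let $\Lambda$ be regular with $s(\Lambda)>3\eta(\Lambda)$, and assume \ref{c:atoms} and \ref{c:cont}. If $\wh\alpha$ is the single-linkage grouping of $\wh\Omega_{L,n}$, then
\[
\lim_{L\to\infty}\lim_{n\to\infty}W_r\big(\wh\Omega_{L,n}(\wh\alpha),\Lambda\big)=0.
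\]
Moreover, the blocks of $\wh\alpha$ can be numbered so that their weights $\wh\varpi_k$ and means $\wh Q_k$ converge to $\lambda_k$ and $\gamma_k$ in the same iterated limit.
\end{thm}

\begin{ex}[Continuity cannot be omitted]
\label{ex:cont}
On a three-point space there are a metric $\rho$, a regular $\Lambda$ with $s(\Lambda)>5\eta(\Lambda)$, and consistent estimators satisfying \ref{c:atoms}, for which the conclusion of Theorem~\ref{thm:learn} fails.
\end{ex}

\section{Bayes optimal clustering}
\label{sec:bayes}

Suppose that $\gamma_k$ and $\wh Q_k$ have densities $f_k$ and $\wh G_k$ with respect to a common measure. The \emph{Bayes optimal partition} consists of the level sets of $c(x)=\argmax_k\lambda_kf_k(x)$, with ties going to the least index. In a clusterable model, Theorem~\ref{thm:ident} shows that $\Gamma$ determines this partition up to ties and null sets. Its estimate is given by $\wh c(x)=\argmax_k\wh\varpi_k\wh G_k(x)$. Put
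\[
E_0(t)=\Big\{x:\min_{j\ne k}|\lambda_jf_j(x)-\lambda_kf_k(x)|\le t\Big\},
\qquad
t_{L,n}=2\max_k\sup_x\big|\wh\varpi_k\wh G_k(x)-\lambda_kf_k(x)\big|.
\]

\begin{cor}
\label{cor:bayes}
In the setting of Theorem~\ref{thm:learn}, $\wh c=c$ outside $E_0(t_{L,n})$. Suppose also that the $f_k$ are bounded and that $\wh G_k\to f_k$ uniformly, as $n\to\infty$ and then $L\to\infty$. Then $t_{L,n}\to0$, and every finite measure $\upsilon$ satisfies
\[
\upsilon(\wh c\ne c)\le\upsilon(E_0(t_{L,n}))\to\upsilon(E_0(0)).
\]
\end{cor}

Convergence here means that $\lim_L\limsup_n$ of the error is zero. The argument is that of \cite[Theorem~5.2]{adxr}, and we claim no simplification of it. We have only carried the weights through it and stated the boundedness and finiteness assumptions that it then uses.

\section{Discussion}

Identifiability and consistency under separation come from one fact: the correct grouping is eventually strict. The choice of single linkage plays no further role. The proof of Proposition~\ref{prop:strict}(b) works for any linkage that lies between the least and the greatest distance between two clusters, as is known \cite{ackerman,khalifa}. Corollary~\ref{cor:clust} and Theorem~\ref{thm:learn} can therefore be obtained with complete or average linkage as well.

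Our examples concern constants that are valid for all metrics. We do not know the best constant for identifiability in particular settings, such as Gaussian atoms under the Hellinger metric.

\appendix

\section{Proofs}
\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:strict}}

(a) Given a projection sequence, choose $\Lambda$-regular groupings for which $D_L=\max_k\Delta(S_{L,k})$ satisfies $3\limsup_LD_L<s(\Lambda)$. Write $Q_k=Q(S_{L,k})$. By \eqref{eq:reg}, for all large $L$ we have $\rho(Q_j,Q_k)>3D_L$ whenever $j\ne k$. Since $Q_k\in\conv S_{L,k}$, every atom of $S_{L,k}$ is within $D_L$ of $Q_k$. So for $q\in S_{L,j}$ and $q'\in S_{L,k}$ with $j\ne k$,
\[
\rho(q,q')\ge\rho(Q_j,Q_k)-2D_L>D_L.
\]
Two atoms in a common block are at most $D_L$ apart, so the grouping is strict.

(b) Suppose that each current cluster lies inside a block, as it does at the start. If there are more than $K$ clusters, then two of them lie in the same block. By strictness these two are closer than any two clusters in different blocks, so the next merge takes place inside a block. By induction the final $K$ clusters refine the $K$ blocks, and hence equal them.
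\qed

\subsection{Proof of Theorem~\ref{thm:ident}}

Let $\Lambda,\Lambda'\in\mixset$ have the same mixture distribution, and take one projection sequence $(\Omega_L)$ of it. The groupings $\chi_L(\Omega_L)$ are both $\Lambda$-regular and $\Lambda'$-regular. For each $L$ the two numberings of the blocks differ by a permutation of $\{1,\dots,K\}$, and some permutation $\pi$ occurs for infinitely many $L$. Along these $L$, the pair $(\varpi(S_{L,k}),Q(S_{L,k}))$ converges both to $(\lambda_k,\gamma_k)$ and to $(\lambda'_{\pi(k)},\gamma'_{\pi(k)})$. Limits in a metric space are unique, so $\Lambda=\Lambda'$.
\qed

\medskip
This proof uses neither positivity of the $\lambda_k$ nor distinctness of the $\gamma_k$. It therefore also covers members of $\mixset$ with fewer than $K$ atoms.

\subsection{Proof of Theorem~\ref{thm:learn}}

The passages between $W_r$-convergence and convergence of atoms and weights are standard (see \cite{nguyen} and \cite[Lemma~C.3]{adxr}). We obtain both from the definition of $W_r$ as we go.

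Take the groupings $\alpha_L$ of Proposition~\ref{prop:strict}(a), and fix $L$ so large that $\alpha_L$ is strict. Write $\Omega_L=\sum_{i=1}^N\omega_i\delta_{q_i}$ and $\wh\Omega=\wh\Omega_{L,n}$, and let $n\to\infty$. Let $\wh q_i$ be an atom of $\wh\Omega$ nearest to $q_i$, and let $\wh\omega_i$ be its weight. Every coupling moves the mass $\omega_i$ at least the distance $\rho(q_i,\wh q_i)$, so
\[
\omega_i\,\rho(q_i,\wh q_i)^r\le W_r^r(\Omega_L,\wh\Omega)\to0.
\]
Thus $\wh q_i\to q_i$. For large $n$ the $\wh q_i$ are distinct, and by \ref{c:atoms} they are all the atoms of $\wh\Omega$. For $i\ne j$ we have $\rho(q_i,\wh q_j)\to\rho(q_i,q_j)>0$, so an optimal coupling has $\sigma_{ij}\to0$. Hence $\wh\omega_i-\omega_i=\sum_{j\ne i}(\sigma_{ji}-\sigma_{ij})\to0$.

Strictness is a finite system of strict inequalities between distances. For large $n$ the blocks $\{\wh q_i:q_i\in S_{L,k}\}$ therefore form a strict grouping of $\wh\Omega$, which is $\wh\alpha$ by Proposition~\ref{prop:strict}(b). By \ref{c:cont} and then \eqref{eq:reg},
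\begin{align}
\label{eq:limits}
(\wh\varpi_k,\wh Q_k)
\xrightarrow[n\to\infty]{}\big(\varpi(S_{L,k}),Q(S_{L,k})\big)
\xrightarrow[L\to\infty]{}(\lambda_k,\gamma_k).
\end{align}
Finally, couple two measures $\sum_ka_k\delta_{\mu_k}$ and $\sum_kb_k\delta_{\nu_k}$ by sending mass $\min(a_k,b_k)$ from $\mu_k$ to $\nu_k$ and the rest arbitrarily. This gives
\[
W_r^r\Big(\sum_ka_k\delta_{\mu_k},\sum_kb_k\delta_{\nu_k}\Big)
\le\max_k\rho(\mu_k,\nu_k)^r+\max_{j,k}\rho(\mu_j,\nu_k)^r\sum_i|a_i-b_i|.
\]
Applying this bound to each arrow in \eqref{eq:limits} shows that $\wh\Omega(\wh\alpha)\to\Omega_L(\alpha_L)\to\Lambda$ in $W_r$.
\qed

\subsection{Proof of Corollary~\ref{cor:bayes}}

Outside $E_0(t_{L,n})$, the largest of the numbers $\lambda_kf_k(x)$ exceeds the others by more than $t_{L,n}$. Each is estimated to within $t_{L,n}/2$, so $\wh c(x)=c(x)$. Next,
\[
|\wh\varpi_k\wh G_k-\lambda_kf_k|\le|\wh G_k-f_k|+|\wh\varpi_k-\lambda_k|\,f_k,
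\]
so $t_{L,n}\to0$ by the assumptions and Theorem~\ref{thm:learn}. The last claim holds because $\upsilon$ is finite and $E_0(t)$ decreases to $E_0(0)$ as $t\downarrow0$.
\qed

\section{Examples}
\label{app:ex}

Let $X$ be finite and let $\Gamma$ charge every point. For $L\ge|X|$ the unique projection of $\Gamma$ is $\sum_x\Gamma(\{x\})\delta_{\delta_x}$, and its mixture distribution is exactly $\Gamma$. A partition of $X$ into cells $C_1,\dots,C_K$ therefore gives a regular representation $\Lambda$ of $\Gamma$, with $\lambda_k=\Gamma(C_k)$ and $\gamma_k=\Gamma(\,\cdot\mid C_k)$. It is regular in the sense of \cite{adxr} too.

There are only finitely many blocks, and each is determined by its mean. So every $\Lambda$-regular sequence of groupings is eventually the given partition, and $\eta(\Lambda)$ is the largest $\rho$-diameter of the sets $\probs(C_k)$.

\subsection{Rows and columns (Example~\ref{ex:grid})}

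Join two distinct elements of $\probs(X)$ by an edge if a single row or a single column carries both. Let $\rho$ be the minimum of $3$ and the resulting graph distance, which may be infinite. This is a metric, and $\eta=1$ for both partitions.

The uniform law on a row is adjacent only to measures carried by that row, and no measure is carried by both rows. The uniform laws on the two rows are thus not adjacent and have no common neighbour, so $s=3$. The same holds for the columns.

\subsection{Points and lines (Example~\ref{ex:plane})}

Join two incident pairs $(u,\ell)$ by an edge if they differ in exactly one coordinate. This graph is connected. Let $d$ be its graph distance, and let $\rho$ be the $1$-Wasserstein metric of $d$. Partition $X$ according to the point $u$. Each cell consists of $p+1$ mutually adjacent pairs, so $\eta=1$.

Let $u\ne v$ be points, let $\ell_0$ be the unique line through both, and take $(u,\ell),(v,\ell')\in X$ with $\ell,\ell'\ne\ell_0$. Then $v\notin\ell$ and $u\notin\ell'$, and in particular $\ell\ne\ell'$. A path of length at most two between these pairs would have to pass through $(v,\ell)$ or $(u,\ell')$, and neither belongs to $X$. So their distance is at least $3$.

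Under any coupling of the uniform laws on the cells of $u$ and $v$, both lines differ from $\ell_0$ with probability at least $1-2/(p+1)$. Hence $s\ge3(p-1)/(p+1)$. Exchanging the roles of points and lines gives the same bounds for the other partition.

\subsection{A discontinuous metric (Example~\ref{ex:cont})}

Let $X=\{0,1,10\}\subset\mathbb{R}$, and let $\rho(\mu,\nu)$ be the $1$-Wasserstein distance plus $\mathbf{1}\{\mu\ne\nu\}$. Take $\lambda_1=\lambda_2=1/2$, $\gamma_1=\theta\delta_0+(1-\theta)\delta_1$ and $\gamma_2=\delta_{10}$, with $\theta\in(0,1)$ irrational. Then $\eta=2$ and $s=10+\theta>5\eta$.

Let $\wh\Omega_{L,n}$ give each $\delta_x$ the empirical frequency of $x$. For $L\ge3$ this estimator is almost surely consistent and satisfies \ref{c:atoms}. Every one of its block means has rational masses, and so lies at distance at least $1$ from $\gamma_1$. Thus $W_r^r(\wh\Omega_{L,n}(\alpha),\Lambda)\ge1/2$ for every grouping $\alpha$.

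\end{document}
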